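\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{center}
{\bf\Large The vertices of the Specht modules labelled by\\
\smallskip regular partitions in characteristic two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

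\begin{abstract}
\noindent
Over a field of characteristic $2$, the Specht module labelled by a $2$-regular partition is indecomposable. We determine its vertices, for every such partition. They are the Sylow $2$-subgroups of a Young subgroup that is given by an explicit recursion.
\end{abstract}

\section{Introduction and result}

The vertices of an indecomposable module are the smallest subgroups from which it can be recovered by induction. For the symmetric group $\Sy_n$, finding the vertices of the Specht modules $S^\lambda$ is a problem that goes back to Murphy and Peel \cite{MP}. In characteristic $2$ a Specht module may decompose, but by James \cite[13.18]{J} it does not if $\lambda$ is $2$-regular, that is, has distinct parts. We solve the problem for all these partitions.

Let $F$ be an algebraically closed field of characteristic $2$. Let $\lambda$ be a partition of $n$, with conjugate $\lambda'$, $2$-core $\delta=(t,t-1,\ldots,1)$ and $2$-weight $w$. We call $\lambda$ \emph{separated} if there are partitions $\alpha,\beta$ with $\ell(\alpha)+\ell(\beta)\leq t+1$ such that $\lambda$ arises from $\delta$ by adding $2\alpha_i$ nodes to row $i$ and $2\beta_j$ nodes to column $j$, for all $i,j$. These are the $2$-quotient separated partitions of James and Mathas \cite{JM}. We define a partition $\rho(\lambda)$ of $n$ into powers of $2$ as follows. It has $|\delta|$ parts equal to $1$, and its other parts are
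\begin{itemize}
\item the terms of the $2$-adic expansion of $2w$, if $\lambda$ is not separated;
\item the parts of $2\rho(\alpha)$ and those of $2\rho(\beta)$, if $\lambda$ is separated.
\end{itemize}

\begin{thm}\label{thm:main}
Suppose that $\lambda$ or $\lambda'$ is $2$-regular. Then the Sylow $2$-subgroups of the Young subgroup $\Sy_{\rho(\lambda)}$ are vertices of the $F\Sy_n$-module $S^\lambda$. In particular, for $2$-regular $\lambda$ the following hold:
\begin{enumerate}
\item[(i)] If two consecutive non-zero parts of $\lambda$ have the same parity, then the vertices of $S^\lambda$ are the defect groups of its block.
\item[(ii)] Otherwise $\lambda=\delta+2\alpha$, and $S^\lambda$ has vertex $\Sy_2\wr Q$, where $Q$ is a Sylow $2$-subgroup of $\Sy_{\rho(\alpha)}$.
\end{enumerate}
\end{thm}

The partition $\alpha$ in (ii) need not be $2$-regular, so the proof has to deal with all partitions. It gives the following statement about Weyl functors as well.

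\begin{thm}\label{thm:weyl}
Let $\lambda$ be any partition of $n$, and let $\tau$ be a composition of $n$. The Weyl functor $\Delta(\lambda)$ over $F$ is a direct summand of a functor $V\mapsto Y(V,\ldots,V)$, with $Y$ strict polynomial of multidegree $\tau$, if and only if $\Sy_{\rho(\lambda)}$ is conjugate to a subgroup of $\Sy_\tau$.
\end{thm}

\begin{expl}
We have $(8,3,2)=(2,1)+2(3,1,1)$, and $(3,1,1)$ is separated with $t=1$ and $\alpha=\beta=(1)$. So $S^{(8,3,2)}$ has a Sylow $2$-subgroup of $\Sy_4\times\Sy_4\times\Sy_2$ as a vertex. Its defect groups are those of $\Sy_{10}$.
\end{expl}

\begin{rem}
(a) In characteristic $2$ the vertices were known for hooks (\cite{MP}, with a correction by Wildon, see \cite{L}), for $S^{(n-2,2)}$ (Danz and Erdmann \cite{DE}), and for simple Specht modules (see \cite{DL}). Lim \cite{L} found the $2$-regular $\lambda$ for which they are abelian. Wildon \cite{W} and Giannelli \cite{G} gave lower bounds for arbitrary $\lambda$.

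(b) If neither $\lambda$ nor $\lambda'$ is $2$-regular, we only show that $S^\lambda$ is relatively $\Sy_{\rho(\lambda)}$-projective. This bound can fail to be sharp: $\rho(2,2)=(4)$, whereas $S^{(2,2)}$ has a Klein four-group as a vertex. We do not determine sources.
\end{rem}

\begin{rem}
(a) For the lower bound we exclude, one at a time, the maximal subgroups of the expected vertex, by studying the restriction to a suitable smaller subgroup. Danz and M\"uller \cite{DM} treat the natural simple module of the alternating group in this way.

(b) We restrict to $\Sy_2^w$. For non-separated $\lambda$ we find a simple module for the endomorphism algebra of the restriction on which all conjugates of an endomorphism under $\Sy_w$ act alike. On such a module, traces from subgroups of even index vanish. We locate it in an Ext group whose dimension counts domino tableaux. Ext groups of this kind were related to $p$-quotients by Cha\l upnik \cite{C2}.
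\end{rem}

Section \ref{sec:pol} collects the facts on polynomial functors that we need, and Section \ref{sec:dom} studies the Ext group just mentioned. Sections \ref{sec:non} and \ref{sec:sep} treat non-separated and separated partitions, respectively, and Section \ref{sec:end} completes the proofs. We refer to \cite{J} for symmetric groups, to \cite{Ja} for algebraic groups, and to \cite{Th} for relative traces and vertices. Endomorphisms act from the right.

\section{Polynomial functors}\label{sec:pol}

\begin{rem}\label{rem:pol}
(a) For a composition $\sigma$ of $n$, let $\Pol_\sigma$ be the category of strict polynomial functors of multidegree $\sigma$ over $F$, see \cite{FS}. We write $\Id$ for the identity functor, $\otimes^n$ for its $n$th tensor power, $X^{(d)}$ for Frobenius twists and $X^\sharp$ for duals. The Weyl functors are $\Delta(\lambda)$, with $\Delta(n)=\Gamma^n$, and $\nabla(\lambda)=\Delta(\lambda)^\sharp$.

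Let $\res_\sigma Z$ be the component of multidegree $\sigma$ of $Z(V_1\oplus V_2\oplus\cdots)$, and let $\ind Y$ be the functor $V\mapsto Y(V,V,\ldots)$. These operations are exact and adjoint on both sides. The exact functor $S(Z):=\Hom(Z,\otimes^n)$ turns them into restriction and induction between $\Sy_n$ and $\Sy_\sigma$. We have $S(\Delta(\lambda))=S^\lambda$ and $S(\Gamma^\mu)=M^\mu$.

Let $Z$ be a skew Weyl functor. Since $Z$ embeds in $\otimes^n$,
$$\E_\sigma(Z):=\End(\res_\sigma Z)$$
is a subalgebra of $\End_{F\Sy_\sigma}(S(Z))$. These subalgebras are stable under conjugation, restriction and relative traces between Young subgroups. We call $Z$ \emph{$\sigma$-projective} if it is a summand of some $\ind Y$ with $Y\in\Pol_\sigma$. This is equivalent to $1\in\Tr_{\Sy_\sigma}^{\Sy_n}(\E_\sigma(Z))$.

\medskip
(b) The algebra $\E_\sigma(Z)$ acts, naturally in $X\in\Pol_\sigma$, on
$$H_Z(X):=\Ext^*(\res_\sigma Z,X)=\Ext^*(Z,\ind X).$$
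For $\sigma=(2^{d_1},2^{d_2},\ldots)$ we put $L_\sigma(Z):=H_Z(\Id^{(d_1)}\boxtimes\Id^{(d_2)}\boxtimes\cdots)$. The functors $\Id^{(d)}$ are additive, so their proper restrictions vanish. Hence \emph{traces from proper Young subgroups of $\Sy_\sigma$ annihilate $L_\sigma(Z)$}.

\medskip
(c) Let $V$ have basis $e_1,\ldots,e_m$, where $m\geq\ell(\lambda)$. Let $G=\GL(V)$, with upper triangular Borel subgroup $B$ and its unipotent radical $U$. We identify partitions with weights, write $\epsilon_x$ for the weight of $e_x$, and put $\omega_h=(1^h)$. By \cite{Ku} and \cite[II.4, II.A]{Ja},
$$\Ext^*(\Delta(\lambda/\pi),X)\cong\Ext^*(\Delta(\lambda),\nabla(\pi)\otimes X)\cong H^*(U,\nabla(\pi)(V)\otimes X(V))_\lambda.$$
These groups vanish unless $\pi\subseteq\lambda$. A $U$-invariant vector in $\nabla(\pi)(V)\otimes X(V)$ is determined by its coefficient at the highest weight vector $v_\pi$.

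We put
$$Z_\lambda:=\Delta(\lambda/\delta),\qquad \E(\lambda):=\E_{(2^w)}(Z_\lambda),\qquad L(\lambda):=L_{(2^w)}(Z_\lambda),$$
and $c:=|\delta|$. The functor $\nabla(\delta)$ is simple and projective. It is cut out of $\otimes^c$ by a primitive idempotent $e_\delta\in F\Sy_c$. So $e_\delta$ cuts out $Z_\lambda$ as a summand of $\res_{(1^c,2w)}\Delta(\lambda)$.

\medskip
(d) Koszul duality is a derived self-equivalence $\Theta$, compatible with $\res$ and $\ind$, such that $\Theta\nabla(\lambda)=\Delta(\lambda')$ and $\Theta(Y^{(1)})=(\Theta Y)^{(1)}[-\deg Y]$. Moreover $\Theta^{-2}$ is a Serre functor. See \cite{C1,Kr,T}. Thus $D(Z):=\Theta(Z^\sharp)$ is an exact duality on Weyl filtered functors, with $D\Delta(\lambda)=\Delta(\lambda')$ and $DZ_\lambda=Z_{\lambda'}$. It gives an anti-isomorphism $\E_\sigma(Z)\to\E_\sigma(DZ)$ and a compatible perfect pairing of $L_\sigma(Z)$ with $L_\sigma(DZ)$. Both respect permutations of equal parts of $\sigma$. It also gives, for $Y$ of degree $k$, natural isomorphisms
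\begin{equation}\label{eq:cartier}
\Ext^i(\Lambda^{2k},Y^{(1)})\cong\Ext^{i-k}(\Lambda^k,Y).
\end{equation}
\end{rem}

\begin{lemma}\label{lem:james}
Let $\lambda$ be $2$-regular, and let $Z$ be $\Delta(\lambda)$ or $Z_\lambda$. For all $X\in\Pol_\sigma$ we have $\Hom(X,\res_\sigma Z)\cong\Hom_{F\Sy_\sigma}(S(Z),S(X))$. In particular $\E_\sigma(Z)=\End_{F\Sy_\sigma}(S(Z))$.
\end{lemma}

\begin{proof}
The map $\Hom(\Gamma^\mu,\Delta(\lambda))\to\Hom_{F\Sy_n}(S^\lambda,M^\mu)$ is injective. By \cite[13.14]{J} both dimensions equal the same Kostka number. Projective presentations give the claim for $\Delta(\lambda)$ and $\sigma=(n)$. The rest follows by adjunction and by passing to summands.
\end{proof}

We call a partition $\nu$ \emph{restricted} if $\nu'$ is $2$-regular. Every $\lambda$ is uniquely of the form $\nu+2\kappa$ with $\nu$ restricted, and then $\nu$ has the same $2$-core as $\lambda$.

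\begin{lemma}\label{lem:st}
Let $\lambda=\nu+2\kappa$ with $\nu$ restricted, and let $X$ and $Y$ have degrees $|\nu|$ and $|\kappa|$. Then the product of highest weight vectors is an isomorphism
$$\Hom(\Delta(\nu),X)\otimes\Hom(\Delta(\kappa),Y)\longrightarrow\Hom(\Delta(\lambda),X\otimes Y^{(1)}).$$
\end{lemma}

\begin{proof}
The Frobenius kernel $U_1$ acts trivially on $Y(V)^{(1)}$. So a $U$-invariant vector of weight $\lambda$ is a sum of tensors $x\otimes y$ in which $x$ is $U_1$-invariant of weight $\theta\equiv\nu$ modulo $2$. By Steinberg's tensor product theorem, such an $x$ yields a composition factor of $X$ with highest weight $\nu+2\eta$, for a partition $\eta$, such that $(\theta-\nu)/2$ is a weight of the simple module labelled by $\eta$. Comparing degrees gives $\eta=\emptyset$ and $\theta=\nu$. Hence these vectors $x$ span a $U$-module with a single weight, on which $U$ must act trivially. The assertion follows.
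\end{proof}

\section{Domino tableaux and the space $L(\lambda)$}\label{sec:dom}

In this section and the next, $m$ is large.

\begin{rem}\label{rem:bott}
(a) We have $L(\lambda)=H^*(U,\nabla(\delta)\otimes(V^{(1)})^{\otimes w})_\lambda$. Let $\Omega$ be the set of the $w$ tensor positions. We write tensors as multilinear polynomials, where $x_{l,b}$ stands for $e_b$ in position $l$. For $K\subseteq\Omega$ put $\det(K):=\det(x_{l,b})_{l\in K,\,b\leq|K|}$. The $U$-invariants of weight $2\kappa$ in $(V^{(1)})^{\otimes|\kappa|}$ form the Specht module $S^\kappa$. It is spanned by the \emph{polytabloids}, the products of the determinants attached to the columns of a tableau. We may multiply cohomology classes by such invariants.

\medskip
(b) Let $N$ be a $G$-module and $\mu$ a weight. Borel--Weil theory in rank one \cite[II.5.2--5.4]{Ja} gives
\begin{equation}\label{eq:bott}
H^i(U,N)_\mu\cong\begin{cases}0&\text{if }\mu_x-\mu_{x+1}=-1,\\
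H^{i-1}(U,N)_{\mu+\epsilon_x-\epsilon_{x+1}}&\text{if }\mu_x-\mu_{x+1}=-2.\end{cases}
\end{equation}
Let $\eta$ be a partition and $\Sigma$ a set of rows, and put $\epsilon_\Sigma=\sum_{x\in\Sigma}\epsilon_x$. One or two applications of (\ref{eq:bott}) show that $H^*(U,N)_{\eta-2\epsilon_\Sigma}=0$ if some $x\in\Sigma$ satisfies
\begin{equation}\label{eq:rules}
x+1\notin\Sigma\ \text{ and }\ \eta_x=\eta_{x+1}+1,\qquad\text{or}\qquad x+2\notin\Sigma\ \text{ and }\ \eta_x=\eta_{x+2}.
\end{equation}
\end{rem}

\begin{lemma}\label{lem:dom}
The dimension of $\Ext^d(\Delta(\lambda),\nabla(\pi)\otimes(\otimes^k)^{(1)})$ is the number of standard domino tableaux of shape $\lambda/\pi$ with $d$ vertical dominoes.
\end{lemma}

\begin{proof}
Filter the last tensor factor by its weight spaces. For polynomial $N$, (\ref{eq:bott}) shows that $H^*(U,N)_{\lambda-2\epsilon_x}$ vanishes unless $\lambda$ has a removable domino with top row $x$. If removing it gives $\mu$, the group is $\Ext^*(\Delta(\mu),N)$, shifted by one if the domino is vertical. Now use induction on $k$. The number of vertical dominoes in a tiling of $\lambda/\pi$ has the same parity as the sum of the row indices of its nodes. So all connecting maps vanish.
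\end{proof}

\begin{rem}\label{rem:filt}
(a) Fix $X\subseteq\Omega$ with $|X|=k$, and put $M=(V^{(1)})^{\otimes X}$. In the other positions replace $V^{(1)}$ by its resolution $S^2V\to\Lambda^2V$. Together with $\nabla(\delta)$ this gives a complex $N$ of modules with good filtrations, and $L(\lambda)=H^*(U,N\otimes M)_\lambda$.

For a partition $\pi$, let $N_{\leq\pi}$ be the largest subcomplex all of whose weights are at most $\pi$ in the dominance order. The canonical good filtration of $N$ has sections $\nabla(\pi)\otimes\Hom(\Delta(\pi),N)$. They contribute
$$\gr_\pi L(\lambda):=L(\pi)\otimes\Ext^*(\Delta(\lambda),\nabla(\pi)\otimes M)$$
if $\pi$ has core $\delta$, and nothing otherwise. By Lemma \ref{lem:dom} all contributions lie in degrees of one parity, so all connecting maps vanish. Thus $L(\lambda)$ is filtered with sections $\gr_\pi L(\lambda)$, and $L(\lambda)_{\leq\pi}:=H^*(U,N_{\leq\pi}\otimes M)_\lambda$ is a subspace mapping onto $\gr_\pi L(\lambda)$.

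This filtration comes from the canonical filtration of $\res_{(n-2k,2k)}\Delta(\lambda)$ with sections $\Delta(\pi)\boxtimes\Delta(\lambda/\pi)$, which $D$ respects. Hence the pairing of $L(\lambda)_{\leq\pi}$ with $L(\lambda')_{\leq\pi'}$ factors through a perfect pairing of $\gr_\pi L(\lambda)$ with $\gr_{\pi'}L(\lambda')$.

\medskip
(b) Let $\lambda=\nu+2\kappa$ with $\nu$ restricted, and let $\Omega=J\sqcup I$ with $|I|=|\kappa|$. Multiplication gives a map
$$W_J(\lambda):=L(\nu)\otimes S^\kappa\longrightarrow L(\lambda),$$
where $L(\nu)$ occupies the positions $J$. It is injective, as one sees in $\gr_\nu L(\lambda)$. By Lemma \ref{lem:st} and Yoneda's Lemma there is a homomorphism $\E(\lambda)\to\E(\nu)\otimes\End_F(S^\kappa)$ through which $W_J(\lambda)$ is an $\E(\lambda)$-submodule of $L(\lambda)$.
\end{rem}

The next lemma provides linear relations among the subspaces $W_J(\lambda)$.

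\begin{lemma}\label{lem:garnir}
Let $\nu$ be restricted, and let $\nu/\pi$ consist of $2k$ nodes in one column, in the rows $a,\ldots,R$. If $k>1$, suppose that no part of $\nu$ larger than $\nu_R$ is repeated. Let $|X|=k$. Call $\xi\in L(\nu)_{\leq\pi}$ \emph{alternating} if it comes from $H^*(U,N_{\leq\pi}\otimes(\Lambda^kV)^{(1)})_\nu$.
\begin{enumerate}
\item[(i)] Every element of $\gr_\pi L(\nu)$ is the image of an alternating element.
\item[(ii)] Let $\xi$ be alternating, let $h\geq a$, and let $K\supseteq X$ arise by adjoining $h$ new positions. Write $\xi[Y]$ for $\xi$ with $X$ renamed as $Y$. Then
$$\sum_{Y\subseteq K,\ |Y|=k}\xi[Y]\cdot\det(K\setminus Y)=0\quad\text{in }L(\nu+2\omega_h).$$
\item[(iii)] Let $\theta$ be a generator of the one-dimensional space $H^*(U,\nabla(\pi)\otimes M)_\nu$. Suppose that $\sum_Y\theta[Y]\cdot q_Y=0$, where the $q_Y\in S^\kappa$ occupy the positions complementary to $Y$ in some fixed set. Then $\sum_Yp[Y]\cdot q_Y=0$, where $p[Y]=\det(x_{l,b})$ with $l\in Y$ and $b\in\{a,a+2,\ldots,R-1\}$.
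\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\nu_R=\nu_{R+1}+1$, and that the weights of $(\Lambda^kV)^{(1)}$ are the $2\epsilon_\Sigma$ with $|\Sigma|=k$. Let $\eta$ agree with $\nu$ below some row $R^*\geq R$, and let $\mu\leq\pi$. If $H^*(U,\nabla(\mu))_{\eta-2\epsilon_\Sigma}\neq0$, then $\eta-2\epsilon_\Sigma\leq\mu\leq\pi$. This forces $\Sigma\subseteq\{1,\ldots,R^*\}$.

(i) For $k=1$ this is clear. Let $k>1$, and take $\eta=\nu$ and $R^*=R$. By (\ref{eq:rules}) the only $k$-set that can contribute is $\{a,a+2,\ldots,R-1\}$. By (\ref{eq:bott}) it contributes a shift of $\Ext^*(\Delta(\pi),\nabla(\mu))$. So only the section $\mu=\pi$ matters. For that section apply (\ref{eq:cartier}) to the inclusion $\Lambda^k\to\otimes^k$.

(ii) The sum comes from $H^*(U,N_{\leq\pi}\otimes(\Lambda^{k+h}V)^{(1)})_\eta$ with $\eta=\nu+2\omega_h$. We show that this group is zero. Take $R^*=\max(R,h)$, and let $\Sigma$ contribute. If $R>h$, then rows $h+1,\ldots,R$ of $\eta$ are equal, so by (\ref{eq:rules}) the elements of $\Sigma$ exceeding $h$ lie among $R-1,R-3,\ldots$. Since $R-h\leq2k-1$, there are at most $k-1$ of them. In either case $|\Sigma|<k+h$, so no set of size $k+h$ contributes.

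(iii) Let $A$ be the product of the Frobenius kernels of the commuting root subgroups for $\epsilon_x-\epsilon_{x+1}$, where $x=a,a+2,\ldots,R-1$. It acts trivially on $V^{(1)}$. As $\pi_x=\pi_{x+1}$, taking the coefficient at $v_\pi$ commutes with $A$. So we have a map from $H^*(U,\nabla(\pi)\otimes M)$ to $H^*(A,F)\otimes M$, compatible with multiplication by invariants. It suffices to find a class that is mapped to $\zeta\otimes p[X]$ with $\zeta\neq0$.

Take the highest weight vector of weight $\nu$ in $\nabla(\pi)\otimes\Lambda^{2k}V$. Its coefficient at $v_\pi$ is $e_a\wedge\cdots\wedge e_R$. Map $\Lambda^{2k}V$ to $(\Lambda^2V)^{\otimes k}$, and apply in each factor the class of the extension $V^{(1)}\to S^2V\to\Lambda^2V$. Over $A$, the module $\Lambda^2V$ is the direct sum of the $k$ lines $Fe_x\wedge e_{x+1}$ and a complement over which the extension splits. On the line for $x$ the class is $\zeta_x\otimes e_x$, where $\zeta_x$ is a non-zero class of degree one for the corresponding factor of $A$. So we obtain $\prod_x\zeta_x\otimes p[X]$.
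\end{proof}

The group $\Sy_w=\Sy(\Omega)$ acts on $\E(\lambda)$ by conjugation. We say that $g\in\Sy_w$ is \emph{inert} on a simple $\E(\lambda)$-module $\gamma$ if $f^g$ and $f$ act alike on $\gamma$, for all $f$. The inert elements form a subgroup. Thus the inert transpositions define a partition of $\Omega$, whose parts we call the \emph{classes} of $\gamma$. If $\gamma$ occurs in an $\E(\lambda)$-module on which $g$ acts compatibly and trivially, then $g$ is inert on $\gamma$.

\begin{lemma}\label{lem:class}
Let $I\subseteq\Omega$, and let $Y$ be a module for $\E(\lambda)\rtimes\Sy(I)$ on which the sum of the transpositions of $\Sy(I)$ acts as a scalar. Let $\gamma$ occur in $Y$, and let $C$ be a class of $\gamma$ that meets $I$. If $C\not\subseteq I$ or $|C|\geq3$, then $I\subseteq C$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is simple. It is then the direct sum of its homogeneous $\E(\lambda)$-components, which $\Sy(I)$ permutes. Suppose that the transposition $\tau\in\Sy(I)$ interchanges an element of $C$ with one outside $C$. Then $\gamma^\tau\not\cong\gamma$, because $C^\tau$ is a class of $\gamma^\tau$ but not of $\gamma$.

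Let $\tau'\in\Sy(I)$ be a transposition with $\gamma^{\tau'}\cong\gamma^\tau$. It maps some class of $\gamma$ onto $C^\tau$. Under either hypothesis that class meets $C$, so it is $C$, and $\tau'=\tau$. Hence the sum of the transpositions, followed by the projection onto the $\gamma^\tau$-component, is injective on the $\gamma$-component. So it is not a scalar, a contradiction.
\end{proof}

\section{The non-separated case}\label{sec:non}

Our aim in this section is the following.

\begin{prop}\label{prop:inert}
If $\lambda$ is not separated, then $L(\lambda)$ has a composition factor, as an $\E(\lambda)$-module, on which all of $\Sy_w$ is inert.
\end{prop}

Write $\lambda=\nu+2\kappa$ with $\nu$ restricted, and put $h:=\ell(\kappa)$. If $\nu\neq\delta$, then $\nu$ has a repeated part. Let the largest repeated part occupy the rows $s,\ldots,R$. We say that $\lambda$ has
\begin{itemize}
\item \emph{type I} if $\nu=\delta$ and $h\geq t+2$;
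\item \emph{type II} if $\nu\neq\delta$ and $s\leq R-2k+1\leq h$ for some $k\geq1$.
\end{itemize}
By duality, Proposition \ref{prop:inert} follows from the next three lemmas.

\begin{lemma}
If neither $\lambda$ nor $\lambda'$ has type I or II, then $\lambda$ is separated.
\end{lemma}

\begin{proof}
If $\nu=\delta$, then $h\leq t+1$ and $\lambda$ is separated. The same applies to $\lambda'$, so we exclude both cases. Put $d_i=\lambda_i-\lambda_{i+1}$. Then $h$ is the largest $i$ with $d_i\geq2$, or $0$ if there is none. Since $\lambda$ is not of type II, either $s>h$, or $s=h$ and $R-h$ is even. So $d_i$ is odd for $i<h$; and if $d_h$ is even, then the least $i>h$ with $d_i$ odd exists and has the parity of $h$.

The same holds for the corresponding numbers $d'_j$ and $h'$ of $\lambda'$. Here $d'_j$ is the multiplicity of $j$ in $\lambda$, and $h'$ is the largest repeated part of $\lambda$. Put $b=\lambda_{h+1}=\nu_{h+1}$, so that $h'\leq b$. We claim that every $j\leq\nu_1$ has odd multiplicity in $\nu$.

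For $j>b$ the multiplicity is $1$. For $j<b$ it is $d'_j\geq1$. This can only be even if $j=h'$; but then $d'_{h'+1}=1$, contrary to the above. Now let $j=b$. If $h>0$ and $d_h$ is even, the multiplicity is $R-h+1$, which is odd. Otherwise it is $d'_b$. If this were even, then $h'=b$, and the least $j>b$ with $d'_j$ odd would either be $b+d_h$ with $d_h$ odd, or not exist. Both are excluded.

Thus $\nu'=\delta+2\beta$ with $\ell(\beta)\leq b$ and $t=\nu_1\geq b+h-1$. Hence $\ell(\kappa)+\ell(\beta)\leq t+1$, and $\lambda$ is separated.
\end{proof}

\begin{lemma}
Proposition \ref{prop:inert} holds if $\lambda$ has type I.
\end{lemma}

\begin{proof}
Here $S^\kappa=W_\emptyset(\lambda)$ is an $\E(\lambda)$-submodule of $L(\lambda)$. For $K\subseteq\Omega$, let $\mathcal{F}_K$ be the set of those $q\in S^\kappa$ with the following property: when $V^{(1)}$ is embedded in $S^2V$ in the positions $K$, the vector $v_\delta\otimes q$ lifts to a $U$-invariant vector with $V\otimes V$ in these positions. By naturality $\mathcal{F}_K$ is an $\E(\lambda)$-submodule. We claim:

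\smallskip
$(*)$ If $q\in\mathcal{F}_K$ and $a>t$, then no monomial of $q$ has $e_{a+1}$ in a position of $K$ without having $e_a$ in a position of $K$.
\smallskip

\noindent
Indeed, the coefficient of the lift at $v_\delta$ is killed by the root element $E_{a,a+1}$ of the Lie algebra, since $\delta_a=\delta_{a+1}$. This element kills $V^{(1)}$. It is injective on any weight space of a tensor power of $V$ in which $e_{a+1}$ occurs and $e_a$ does not. This proves $(*)$.

Put $u=t+1$. Call a column of $\kappa$ \emph{short} if it has length at most $u$. Let $\kappa^*$ consist of the other columns, and let $h_0>u$ be the least of their lengths. Choose disjoint $J,K\subseteq\Omega$ with $|J|=|\kappa|-|\kappa^*|$ and $|K|=h_0$, and put
$$Y:=\mathcal{F}_K\cap\bigcap_{i\in J}\mathcal{F}_{\{i\}}.$$

Let $q_0$ be a polytabloid in which $J$ fills the short columns and $K$ fills one column. We claim that $q_0\in Y$. The factor $\det(K)$, a square in $S^2V$, lifts to a product of two determinants. So $q_0\in\mathcal{F}_K$. Let $i$ lie in a short column $C$. By Remark \ref{rem:pol}(c), lifting $v_\delta\otimes\det(C)$ in position $i$ is a question about $\GL_u$. For that group $\nabla(\delta)$ is the Steinberg module, and $\nabla(\delta)\otimes\Gamma^2\to\nabla(\delta)\otimes\Id^{(1)}$ splits, being the projection onto the Steinberg component (see Remark \ref{rem:stein}). So $q_0\in\mathcal{F}_{\{i\}}$.

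Next we show that $\Sy(K)$ acts trivially on $Y$. Let $q\in Y$. By $(*)$, only $e_1,\ldots,e_u$ occur in the positions $J$. Expand $q$ in monomials in these positions. The coefficients span a $B$-module, and each is fixed by the root subgroups for $\epsilon_a-\epsilon_{u+1}$, where $a\leq u$. So their weights $2\theta$ satisfy $\theta_a\geq\kappa_{u+1}$ for $a\leq u$, and $\theta_a=\kappa_a$ for $a>u$. Counting degrees gives $\theta=\kappa^*$. Thus the coefficients lie in $S^{\kappa^*}$, and are $\SL_{h_0}$-invariant.

Expand them in turn in monomials outside $K$. The resulting coefficients span a subspace of $(V^{(1)})^{\otimes K}$ that is stable under $B$ and $\SL_{h_0}$. By $(*)$ and symmetry, a weight of this subspace involves either all of $\epsilon_1,\ldots,\epsilon_{h_0}$ or none of them. In the second case, applying a root subgroup would produce a weight involving only $\epsilon_1$ among them, which is impossible. So the subspace has the single weight $2\omega_{h_0}$, and is spanned by $\det(K)$. Hence $\Sy(K)$ fixes $q$.

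Let $\gamma$ be a composition factor of $q_0\E(\lambda)$. Some class $C$ of $\gamma$ contains $K$. If $K=\Omega$ we are done. If $|K|=2$ and $K\neq\Omega$, a Garnir relation with another column writes $q_0$ as a sum of elements $q_0\tau$, where each transposition $\tau$ moves exactly one element of $K$. Then $\gamma$ also occurs in some $Y\tau$, so $K^\tau\subseteq C$. Thus $|C|\geq3$ in every case, and Lemma \ref{lem:class}, applied to $S^\kappa$, gives $C=\Omega$.
\end{proof}

\begin{lemma}
Proposition \ref{prop:inert} holds if $\lambda$ has type II.
\end{lemma}

\begin{proof}
Take $k\geq1$ minimal with $a:=R-2k+1\leq h$. Let $\pi_0$ arise from $\nu$ by removing the last nodes of the rows $a,\ldots,R$, which lie in column $b:=\nu_R$. Let $h_0$ be the least column length of $\kappa$ that is at least $a$.

Choose $\Omega=J_0\sqcup K\sqcup I_0$ with $|K|=k+h_0$ and $|I_0|=|\kappa|-h_0$. With $X$ running over the $k$-subsets of $K$, let $\mathcal{R}$ be the kernel of
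$$\bigoplus_XW_{J_0\cup X}(\lambda)\longrightarrow L(\lambda).$$
This is a module for $\E(\lambda)\rtimes\Sy(K)$. Call $\pi$ \emph{active} if $k>1$ and $\pi=\pi_0$, or if $k=1$ and $\nu/\pi$ is a vertical domino with top row at most $h_0$. For active $\pi$, alternating $\xi\in L(\nu)_{\leq\pi}$ and $q\in S^{\kappa-\omega_{h_0}}$ in the positions $I_0$, Lemma \ref{lem:garnir}(ii) shows that $\mathcal{R}$ contains
\begin{equation}\label{eq:rel}
\bigl(\xi[X]\otimes\det(K\setminus X)\,q\bigr)_X.
\end{equation}

\emph{Step 1: the elements (\ref{eq:rel}) span $\mathcal{R}$. In particular, $\Sy(K)$ acts trivially on $\mathcal{R}$.}

Filter all components by means of the positions $J_0$, as in Remark \ref{rem:filt}, using a total order that refines dominance. Consider a relation, and the largest $\pi$ for which one of its components has non-zero image in $\gr_\pi L(\nu)\otimes S^\kappa$. These images add up to zero in $\gr_\pi L(\lambda)$. By Lemma \ref{lem:garnir}(i) it suffices to show that $\pi$ is active, and that the images have the form (\ref{eq:rel}). The factor $L(\pi)$ plays no role here.

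Let $k=1$. As $\nu$ is restricted, $\nu/\pi$ is a vertical domino, say with top row $y\geq a$. Lemma \ref{lem:garnir}(iii) gives equations $\sum_{l\in K}x_{l,y}\,q_l=0$ with $q_l\in S^\kappa$. By $U$-invariance the same equation holds for every row above $y$. If $y>h_0$, we have at least $|K|$ generic linear equations, so all $q_l$ vanish. If $y\leq h_0$, then $\pi$ is active and $\kappa_y=\cdots=\kappa_{h_0}$. So the $q_l$ are invariant under the special linear group of these rows, and the equation holds for all rows up to $h_0$. By Cramer's rule and unique factorisation, $q_l=\det(K\setminus\{l\})\,q$ with $q\in S^{\kappa-\omega_{h_0}}$.

Let $k>1$, so that $a\in\{h-1,h\}$ and $s\leq h<R-1$. If $k$ dominoes are removed successively from $\nu$ and one of them meets the first $h$ rows, then the nodes in rows $h,\ldots,R$ of column $b$ must all be removed. These are $2k$ or $2k-1$ nodes, and this forces $\pi=\pi_0$.

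So for $\pi\neq\pi_0$ the first $h$ rows of $\pi$ and $\nu$ agree. Write $V=V'\oplus V''$ with $V'=\langle e_1,\ldots,e_h\rangle$. Restrict to $\GL(V'')$, and take the component of $\nabla(\pi)$ with weight $(\pi_1,\ldots,\pi_h)$ in the first $h$ coordinates. On $\Ext^*(\Delta(\nu),\nabla(\pi)\otimes M)$ this operation is an isomorphism. Indeed, source and target both compute $\Ext^*(\Delta(\nu/\pi),M)$, and for injective coefficients the map is injective by Remark \ref{rem:pol}(c). Since $S^\kappa$ only involves $V'$, the component for $X$ is sent injectively to the summand that has $V''$ in exactly the positions $X$. So there is no non-zero relation for this $\pi$.

For $\pi=\pi_0$, Lemma \ref{lem:garnir}(iii) gives $\sum_Xp[X]\,q_X=0$. The rows $a+2,\ldots,R-1$ do not occur in $S^\kappa$. Comparing coefficients, we get $\sum_{l\in K\setminus Y}x_{l,a}\,q_{Y\cup\{l\}}=0$ for every $(k-1)$-subset $Y$ of $K$. As before, $q_X=\det(K\setminus X)\,q'_Y$ for all $X\supset Y$. Hence $q'_Y$ does not depend on $Y$. This completes Step 1.

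\medskip
\emph{Step 2: a quotient of $W_J(\lambda)$ that detects $\mathcal{R}$.}

Fix $X$, and put $J=J_0\cup X$ and $I=\Omega\setminus J$. Write $\nu'=\nu^\circ+2\kappa^\circ$ with $\nu^\circ$ restricted. Then $\ell(\kappa^\circ)=b$ and $\kappa^\circ_b\geq k$. Choose $J=J^\circ\sqcup I^\circ$ with $|I^\circ|=|\kappa^\circ|$ and $X\subseteq I^\circ$, and put $W^\circ:=W_{J^\circ}(\nu')\subseteq L(\nu')$. By duality $(W^\circ)^*$ is a quotient $\E(\nu)$-module of $L(\nu)$. So
$$Y:=(W^\circ)^*\otimes S^\kappa$$
is a quotient $\E(\lambda)$-module of $W_J(\lambda)$. We claim that $\mathcal{R}$ has non-zero image in $Y$.

We have $\pi_0'=\nu^\circ+2(\kappa^\circ-k\epsilon_b)$. Take a polytabloid $q\in S^{\kappa^\circ}$ in which $X$ fills the last $k$ nodes of row $b$. Its coefficient $\bar q$ at $\prod_{l\in X}x_{l,b}$ is a polytabloid of shape $\kappa^\circ-k\epsilon_b$. Let $0\neq\xi^\circ\in L(\nu^\circ)$. Only $e_1,\ldots,e_b$ occur in $q$, so $\xi^\circ q$ lies in $L(\nu')_{\leq\pi_0'}$. Its image in $\gr_{\pi_0'}L(\nu')\cong L(\pi_0')$ is $\xi^\circ\bar q$, which is non-zero by Remark \ref{rem:filt}(b). By Remark \ref{rem:filt}(a) and Lemma \ref{lem:garnir}(i), some alternating $\xi\in L(\nu)_{\leq\pi_0}$ pairs non-trivially with $\xi^\circ q$. The claim follows from (\ref{eq:rel}).

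\medskip
\emph{Step 3: conclusion.}

Let $\gamma$ be a common composition factor of $\mathcal{R}$ and $Y$. By Step 1, some class $C$ of $\gamma$ contains $K$. It meets both $I$ and $I^\circ$. The sums of the transpositions of $\Sy(I)$ and of $\Sy(I^\circ)$ act on $Y$ as scalars. So $I\cup I^\circ\subseteq C$ by Lemma \ref{lem:class}.

Let $i\in J^\circ$. Since $\nu'$ is $2$-regular, every removable domino of $\nu^\circ$ has top row at most $b$. So Lemma \ref{lem:garnir}(ii), with $k=1$, applies to all of $L(\nu^\circ)$, the position $i$, and the first column $C_1$ of any polytabloid $q\in S^{\kappa^\circ}$. It gives
$$\xi^\circ q=\sum_{l\in C_1}(\xi^\circ q)\,(i,l)\qquad\text{for all }\xi^\circ\in L(\nu^\circ).$$
If $|I^\circ|=1$, then $(i,l)$ acts trivially on $Y$, so $i\in C$. Otherwise we use $W^\circ\subseteq\sum_{l\in I^\circ}W^\circ(i,l)$. It shows that $\gamma$ occurs in the conjugate of $Y$ by some $(i,l)$. The class $C$ meets $(I^\circ\setminus\{l\})\cup\{i\}$, so $i\in C$ by Lemma \ref{lem:class}. Hence $C=\Omega$.
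\end{proof}

\section{The separated case}\label{sec:sep}

\begin{rem}\label{rem:stein}
(a) Let $\lambda$ be separated. The nodes added to the rows of $\delta$ share no row and no column with those added to its columns. Hence
\begin{equation}\label{eq:split}
Z_\lambda\cong Z_{\delta+2\alpha}\otimes DZ_{\delta+2\beta}.
\end{equation}
If $\beta\neq\emptyset$, then $\lambda$ has a repeated part. So a $2$-regular partition is separated precisely if it is $\delta+2\alpha$ with $\ell(\alpha)\leq t+1$. Equivalently, its consecutive non-zero parts have different parities.

\medskip
(b) Let $\lambda=\delta+2\alpha$ with $\ell(\alpha)\leq t+1$, and take $m=t+1$. Then $\mathrm{St}:=\nabla(\delta)(V)$ is the Steinberg module. The functor $M\mapsto\mathrm{St}\otimes M^{(1)}$ is an equivalence from the category of $G$-modules onto a direct factor of it, the \emph{Steinberg component} \cite[II.10.5]{Ja}. It takes $\Delta(\alpha)$ to $\Delta(\lambda)$. Thus there are natural isomorphisms
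\begin{equation}\label{eq:and}
H_{Z_\lambda}(Y^{(1)})\cong H_{\Delta(\alpha)}(Y).
\end{equation}
By Yoneda's Lemma they define homomorphisms $\Phi:\E_{2\sigma}(Z_\lambda)\to\E_\sigma(\Delta(\alpha))$. These respect permutations of equal parts of $\sigma$, and (\ref{eq:and}) intertwines $f$ and $\Phi(f)$.
\end{rem}

\begin{lemma}\label{lem:onto}
The homomorphism $\Phi$ is surjective.
\end{lemma}

\begin{proof}
For a functor $X$ of even degree, write the Steinberg component of $\mathrm{St}\otimes X(V)$ as $\mathrm{St}\otimes(\varphi X)^{(1)}$. Then $\varphi X$ is a polynomial $G$-module, and $\varphi(Y^{(1)})=Y(V)$. Splitting off one factor at a time, we see that $\Hom(Z_\lambda,\bigotimes_iX_i)$ has the natural direct summand $\Hom_G(\Delta(\alpha),\bigotimes_i\varphi X_i)$, where $X_i$ has degree $2\sigma_i$.

Any $f\in\E_\sigma(\Delta(\alpha))$ acts naturally on this summand, because polynomial $G$-modules extend to functors by the right adjoint of evaluation at $V$. Let $f$ act as zero on the complement. By Yoneda's Lemma we obtain an element of $\E_{2\sigma}(Z_\lambda)$, and its image under $\Phi$ is $f$.
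\end{proof}

\begin{prop}\label{prop:upper}
For every $\lambda$, the functor $\Delta(\lambda)$ is $\rho(\lambda)$-projective.
\end{prop}

\begin{proof}
We begin with a criterion. Let $\sigma$ be a composition of $w$ and $f\in\E_{2\sigma}(Z_\lambda)$. Suppose that $\Tr_{\Sy_\sigma}^{\Sy_w}(f)$ acts as the identity on $L(\lambda)$. By means of $e_\delta$, view $f$ as an element of $\E_{(1^c,2\sigma)}(\Delta(\lambda))$. Its trace to $\Sy_n$ is a scalar. We compute this scalar on
$$L_{(1^c,2^w)}(\Delta(\lambda))\cong S^\delta\otimes L(\lambda)\neq0,$$
where we have used Lemma \ref{lem:dom}. By Mackey's formula and Remark \ref{rem:pol}(b), only cosets represented in $\Sy_c\times\Sy_w$ contribute. So the trace acts as $\Tr_1^{\Sy_c}(e_\delta)\otimes1$. This is non-zero, since $S^\delta$ is simple and projective. Hence $\Delta(\lambda)$ is $(1^c,2\sigma)$-projective.

Taking $f=1$ and $\sigma=(w)$, we see that $\Delta(\lambda)$ is a summand of $\otimes^c\otimes Z_\lambda$. This settles the non-separated case, since then $\Sy_{\rho(\lambda)}$ has odd index in $\Sy_{2w}$.

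For the separated case we use induction on $n$. There is an $f\in\E_{\rho(\alpha)}(\Delta(\alpha))$ with trace $1$. By Lemma \ref{lem:onto} and the criterion, $\Delta(\delta+2\alpha)$ is $(1^c,2\rho(\alpha))$-projective. By Mackey's formula $Z_{\delta+2\alpha}$ is then $2\rho(\alpha)$-projective. The same holds for $\beta$, and $D$ preserves relative projectivity. Now apply (\ref{eq:split}).
\end{proof}

We turn to the lower bound. A \emph{pair} $(\sigma,A)$ consists of a composition $\sigma$ into powers of $2$ and a $2$-group $A$ permuting equal parts of $\sigma$. Its \emph{group} is the subgroup $\Sy_\sigma\rtimes A$ of the symmetric group. We say that $Z$ \emph{supports} $(\sigma,A)$ if there is an $A$-invariant linear form $\psi$ on $\E_\sigma(Z)$, with $\psi(1)=1$, that vanishes on the annihilator of $L_\sigma(Z)$. Such a form vanishes on traces from proper subgroups of $A$.

Let $\rho(\lambda)_j$ arise from $\rho(\lambda)$ by cutting every part larger than $2^j$ into parts equal to $2^j$.

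\begin{prop}\label{prop:pair}
For every $\lambda$ and $j\geq0$, the functor $\Delta(\lambda)$ supports a pair whose group contains a Sylow $2$-subgroup of $\Sy_{\rho(\lambda)_j}$ as a Sylow $2$-subgroup, up to conjugacy. For $j\geq1$ the same holds for $Z_\lambda$, with a pair in which all parts are even.
\end{prop}

\begin{proof}
For $j=0$ take $\sigma=(1^n)$ and $A=1$. Let $j\geq1$. If $Z_\lambda$ supports $(\sigma,A)$, then $\Delta(\lambda)$ supports $((1^c,\sigma),A)$, by means of the form $f\mapsto\psi(e_\delta fe_\delta)$. So it suffices to treat $Z_\lambda$.

If $\lambda$ is not separated, take $\sigma=(2^w)$ and the appropriate $2$-subgroup $A$ of $\Sy_w$. For $\psi$ take a diagonal matrix entry of the representation given by Proposition \ref{prop:inert}.

Let $\lambda$ be separated. By induction $\Delta(\alpha)$ and $\Delta(\beta)$ support pairs $(\sigma_1,A_1)$ and $(\sigma_2,A_2)$ as required for $j-1$. Compose the forms with $\Phi$, and apply $D$ to the second. Then $Z_{\delta+2\alpha}$ supports $(2\sigma_1,A_1)$ and $DZ_{\delta+2\beta}$ supports $(2\sigma_2,A_2)$. By (\ref{eq:split}), the outer tensor product of their restrictions is a summand of $\res_{(2\sigma_1,2\sigma_2)}Z_\lambda$. It is cut out by an $(A_1\times A_2)$-invariant idempotent $e$. For $\psi$ take $f\mapsto(\psi_1\otimes\psi_2)(efe)$.
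\end{proof}

To pass from Young subgroups to arbitrary subgroups we need one more lemma.

\begin{lemma}\label{lem:faith}
Let $\lambda=\delta+2\alpha$ with $\ell(\alpha)\leq t+1$, and let $\sigma$ be a composition of $2w$ into even powers $2^d$, $d\geq1$. Let $e\in\E_\sigma(Z_\lambda)$ be an idempotent that does not annihilate $L_\sigma(Z_\lambda)$. Keep one part of $\sigma$, and cut all the others into parts equal to $1$, obtaining $\tau$. Then $e$ does not annihilate $L_\tau(Z_\lambda)$.
\end{lemma}

\begin{proof}
Take $m=t+1$, so that $H_{Z_\lambda}(X)=\Ext^*_G(\Delta(\lambda),\mathrm{St}\otimes(\ind X)(V))$. Tensor products of exterior powers generate the bounded derived category of polynomial functors. So $e$ acts non-trivially on $H_{Z_\lambda}(X)$ for some $X$ that has $\Id^{(d)}$ in the chosen variable, and a tensor product of functors $(\Lambda^k)^{(1)}$, with $k\leq m$, in each other variable. We must replace every such factor by $\otimes^{2k}$.

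Put $\mu=\delta+2\omega_k$. The map $\Delta(\mu)\to\nabla(\delta)\otimes(\Lambda^k)^{(1)}$ is an isomorphism on $V$. It corresponds to a map $Z_\mu\to(\Lambda^k)^{(1)}$, through which it factors. Hence this last map becomes a split surjection after evaluating at $V$ and tensoring with $\mathrm{St}$. Dually, $(\Lambda^k)^{(1)}\to Z_\mu^\sharp$ becomes a split injection.

Let $X_1$ and $X_2$ arise from $X$ by replacing every factor $(\Lambda^k)^{(1)}$ by $Z_\mu$ and by $Z_\mu^\sharp$, respectively. Splitting one factor at a time, we see that
$$H_{Z_\lambda}(X_1)\longrightarrow H_{Z_\lambda}(X)\longrightarrow H_{Z_\lambda}(X_2)$$
is a surjection followed by an injection. Both maps commute with $e$. So it suffices to show that every map $Z_\mu\to Z_\mu^\sharp$ factors through $\otimes^{2k}$; for then the composite factors through $L_\tau(Z_\lambda)$.

Such a map corresponds to a map $\Delta(\mu)\to\nabla(\delta)\otimes Z_\mu^\sharp$. The target has a good filtration, so the map extends to the indecomposable tilting functor of highest weight $\mu$. Since $\mu$ is $2$-regular, this tilting functor is a summand of $\otimes^{|\mu|}$ (see \cite[4.3]{Do}), and so is projective. Hence the map lifts along the surjection $\nabla(\delta)\otimes(\otimes^{2k})\to\nabla(\delta)\otimes Z_\mu^\sharp$.
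\end{proof}

\section{Proofs of the theorems}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
One direction is Proposition \ref{prop:upper}. Conversely, let $\Delta(\lambda)$ be $\tau$-projective. Take $(\sigma,A)$ and $\psi$ from Proposition \ref{prop:pair}, with $j$ large, and put $N=\Sy_\sigma\rtimes A$. By Mackey's formula, $1$ is a sum of traces from subgroups $N\cap\Sy_\tau^g$ to $N$. The form $\psi$ kills such a trace if $\Sy_\sigma\not\leq\Sy_\tau^g$, by Remark \ref{rem:pol}(b). It also kills it if $\Sy_\sigma\leq\Sy_\tau^g$ and $N\not\leq\Sy_\tau^g$. So $N\leq\Sy_\tau^g$ for some $g$. The orbit lengths of $N$ are the parts of $\rho(\lambda)$, and the assertion follows.
\end{proof}

Since $S^{\lambda'}\cong(S^\lambda)^*$ and $\rho(\lambda')=\rho(\lambda)$, we may assume for Theorem \ref{thm:main} that $\lambda$ is $2$-regular. Let $P$ be a Sylow $2$-subgroup of $\Sy_{\rho(\lambda)}$. By Proposition \ref{prop:upper}, $P$ contains a vertex of $S^\lambda$.

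The module $M:=S(Z_\lambda)$ is a summand of the restriction of $S^\lambda$ to $\Sy_{2w}$. So if $S^\lambda$ is relatively $Q$-projective and $N\leq\Sy_{2w}$, then
\begin{equation}\label{eq:mackey}
1=\sum_g\Tr_{N\cap Q^g}^N(f_g),\qquad f_g\in\End_{F[N\cap Q^g]}(M),
\end{equation}
for suitable elements $g\in\Sy_n$. By Lemma \ref{lem:james}, $\End_{F\Sy_\sigma}(M)=\E_\sigma(Z_\lambda)$ for all $\sigma$. The next two propositions, with Remark \ref{rem:stein}(a), complete the proof of Theorem \ref{thm:main}.

\begin{prop}
If $\lambda$ is $2$-regular and not separated, then $S^\lambda$ has vertex $P$.
\end{prop}

\begin{proof}
Here $w\geq2$. Let $Q$ be a vertex, and let $E=\Sy_2^w$. Let $N=E\rtimes A$ be a Sylow $2$-subgroup of $\Sy_{2w}$, so that $N$ is conjugate to $P$. Take $\gamma$ from Proposition \ref{prop:inert}. Let $e\in\End_{FE}(M)$ be a primitive idempotent that does not annihilate $\gamma$, and let $Q_0\leq E$ be the vertex of $Me$.

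Some term of (\ref{eq:mackey}) acts non-trivially on $\gamma$. For this term $E(N\cap Q^g)=N$, because $A$ is inert. Also $Q_0\leq Q^g$, because the traces from $E\cap Q^g$ to $E$ form an ideal that does not annihilate $\gamma$.

Since $\gamma$ is $\Sy_w$-stable, so is $Q_0$. Thus $Q_0$ is trivial, or the diagonal subgroup of order $2$, or the subgroup $E^+$ of even permutations in $E$, or $E$. It is not trivial, by Remark \ref{rem:pol}(b). If $Q_0=E$, then $N\leq Q^g$ and we are done.

Suppose that $Q_0$ is diagonal and $w\geq3$. Then $Me\cong F[E/Q_0]$. By Lemma \ref{lem:james} the corresponding summand of $\res_{(2^w)}Z_\lambda$ is $\Gamma^2(V_1\otimes\cdots\otimes V_w)$. So its dual $S^2(V_1\otimes\cdots\otimes V_w)$ has a good filtration. By its character, every section of this filtration has an even number of factors $\Lambda^2$. Hence it receives no non-zero map from $\Lambda^2\boxtimes\Lambda^2\boxtimes\Lambda^2\boxtimes\Gamma^2\boxtimes\cdots\boxtimes\Gamma^2$. But for $w=3$ such a map is given by
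$$(x\wedge x')(y\wedge y')(z\wedge z')\longmapsto(xyz)(x'y'z')+(x'yz)(xy'z')+(xy'z)(x'yz')+(xyz')(x'y'z).$$
Evaluating the further variables on lines and applying Yoneda's Lemma, we obtain one for every $w\geq3$. This is a contradiction.

There remains the case $Q_0=E^+$, in which $|N:N\cap Q^g|\leq2$. If $|Q|<|N|$, then $Q^g\leq N$ and $Q^g\cap E=E^+$. So $Q$ contains no transposition, and $S^\lambda$ is projective on restriction to $\Sy_2$. The same then holds for the $2$-adic Specht lattice. Hence its character vanishes on transpositions, and the contents of the nodes of $\lambda$ have sum zero. Write $\lambda=(\ell,\ell-1,\ldots,1)+\theta$, where $\ell=\ell(\lambda)$ and $\theta\neq\emptyset$ is a partition. The sum of the contents is
$$\sum_{i=1}^\ell\theta_i(\ell+1-2i)+\sum_{i=1}^\ell\binom{\theta_i+1}{2}>0,$$
since the first sum is non-negative. This contradiction shows that $|Q|=|N|$.
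\end{proof}

\begin{prop}
If $\lambda$ is $2$-regular and separated, then $S^\lambda$ has vertex $P$.
\end{prop}

\begin{proof}
Suppose that $S^\lambda$ is relatively projective to a maximal subgroup $Q$ of $P$. The group $P$ is the automorphism group of a forest of complete binary trees, in which every tree is fixed and the leaves are $1,\ldots,n$. Call the set of leaves below a node a \emph{block} of $P$. For any set $C$ of leaves, $P_C:=P\cap\Sy(C)$ is transitive on $C$ only if $C$ is a block. In that case $P_C$ is a Sylow $2$-subgroup of $\Sy(C)$.

Let $j\geq1$ be minimal such that $P_C\not\leq Q$ for some block $C$ of size $2^j$. For such a block, $Q\cap\Sy(C)$ is the product of the groups of its two halves, and so is intransitive on $C$. Take the pair $(\sigma,A)$ and the form $\psi$ that Proposition \ref{prop:pair} provides for $Z_\lambda$ and $j$. Put $H=\Sy_\sigma$ and $N=H\rtimes A$. We claim that every $g\in\Sy_n$ satisfies one of the following:
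\begin{enumerate}
\item[(a)] $Q^g\cap\Sy(C)$ is intransitive on $C$, for some orbit $C$ of $H$;
\item[(b)] $H(N\cap Q^g)\neq N$.
\end{enumerate}
If (a) fails, then every orbit $C$ of $H$ is a block of $P^g$. As $|C|\leq2^j$, its Sylow subgroup lies in $Q^g$. If (b) fails as well, then $Q^g$ contains a Sylow $2$-subgroup of $N$, and hence one of a conjugate of $\Sy_{\rho(\lambda)_j}$. The number of parts $2^j$ in $\rho(\lambda)_j$ is the number of blocks of $P$ of that size. So $Q$ contains $P_C$ for all blocks $C$ of size $2^j$, contrary to the choice of $j$. This proves the claim.

By (\ref{eq:mackey}) we have $1=u+v$ in $\E_\sigma(Z_\lambda)^A$, where $v$ is a sum of traces from proper subgroups of $A$. The element $u$ lies in the ideal $\mathcal{J}$ of $\E_\sigma(Z_\lambda)$ spanned by the traces from those subgroups $H_0\leq H$ for which some $H_0\cap\Sy(C)$ is intransitive on an orbit $C$ of $H$.

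We show that $\mathcal{J}$ acts nilpotently on $L_\sigma(Z_\lambda)$. Otherwise it contains a primitive idempotent $e$ acting non-trivially. By Rosenberg's Lemma, $Me$ is relatively projective to one such subgroup $H_0$, with orbit $C$ say. Since $\Sy(C)$ is normal in $H$, Mackey's formula shows that $e$, as an $\Sy(C)$-endomorphism, is a sum of traces from proper Young subgroups of $\Sy(C)$. Let $\tau$ be the composition with $\Sy_\tau=\Sy(C)$. By Lemma \ref{lem:james} and Remark \ref{rem:pol}(b), $e$ annihilates $L_\tau(Z_\lambda)$. This contradicts Lemma \ref{lem:faith}.

So $u^r$ annihilates $L_\sigma(Z_\lambda)$ for some $r$, and
$$1=v(1+u+\cdots+u^{r-1})+u^r.$$
The first term is a sum of traces from proper subgroups of $A$. Thus $\psi$ vanishes on both terms, whereas $\psi(1)=1$. This contradiction shows that $P$ is a vertex of $S^\lambda$.
\end{proof}

\end{document}
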